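\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\Ll}{L^1_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Invariant Subspaces for Green's Operators\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the invariant subspaces of the Green's operator, that is, the solution operator of the Cauchy problem, for a regular ordinary differential expression of any order with real coefficients. Neither symmetry nor smoothness is assumed: the weight and the reciprocal of the leading coefficient are just positive and integrable. The operator is always unicellular. This follows from a Titchmarsh convolution theorem for variable coefficients. The same method describes the residual invariant subspaces of the differential operator and proves that the root functions are complete under real separated boundary conditions. In order two unicellularity rests on de Branges' ordering theorem, whose analogue fails in order four. We use instead total positivity and scaling limits of subharmonic functions.
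\end{abstract}

\section{Introduction}

Gelfand \cite{Ge} asked which closed subspaces of $L^2(0,1)$ are invariant under the operator $f\mapsto\int_0^xf(t)\,dt$. Agmon \cite{Ag}, Brodskii \cite{Br} and Donoghue \cite{Do} showed that there are only the obvious ones, given by vanishing on an interval $[0,c]$. The operator is thus \emph{unicellular}: its invariant subspaces form a chain. This fact is equivalent to Titchmarsh's convolution theorem \cite{Ka2}.

Integration solves the Cauchy problem for $y'=f$, so one may ask the same question for any linear differential equation. Remling \cite[notes to Chapter 5]{Re} proposed it for canonical systems, with a view to uniqueness theorems that do not depend on de Branges spaces. Aleman and Bergman \cite{AB} treated it by means of these spaces. They consider pairs $DV=I$ in which $V$ is quasi-nilpotent and $D$ has a one-dimensional kernel and a self-adjoint restriction. They find all invariant subspaces of $V$, and they extend to $D$ the description of residual subspaces due to Aleman and Korenblum \cite{AK}. In particular, the Green's operator of a regular Schr\"odinger operator is unicellular.

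This approach ends at order two. Its hypotheses force $V-V^*$ to have rank at most two, which already excludes $y^{(n)}=f$ for $n\ge3$. Moreover, de Branges' theorem has no unconditional counterpart in higher order (\S\ref{ss:null}). The results on higher order known to us use either similarity to a power of integration \cite{Ka1,Ma} or precise asymptotics of solutions \cite{Kh,Sh}; see also the Paley--Wiener theorem in \cite{An} and the book \cite{GK}. They need the leading coefficient and the weight to be smooth enough to be transformed into constants.

Here we solve the problem in every order, assuming no more regularity than is needed to state the Cauchy problem. We write equations as systems for their quasi-derivatives \cite{EZ}.

\begin{definition}
Let $n\ge2$, and let the $n\times n$ matrix function $A$ and the function $w$ be real and integrable on $[0,1]$. The system
\begin{equation}\label{sys}
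Y'=AY+w\,(zy+f)\,e_n,\qquad y=Y_1,
\end{equation}
is called \emph{admissible} if
\begin{enumerate}[(i)]
\item $A_{jk}=0$ for $k>j+1$,
\item the functions $a_j=A_{j,j+1}$, $j<n$, and $a_n=w$ are nonnegative,
\item $T(x)=\int_0^x(a_1\cdots a_n)^{1/n}\,dt$ is strictly increasing.
\end{enumerate}
\end{definition}

Condition (iii) holds whenever all $a_j$ are positive a.e. The \emph{Green's operator} $V$ sends $f\in L^1(w)$ to the first component $y$ of the solution with $z=0$ and $Y(0)=0$. It has a continuous kernel and no nonzero eigenvalues, so it is compact and quasi-nilpotent on $L^p(w)$. For general $z$ the solution with $Y(0)=0$ gives $y=V_zf$, where $V_z=V(I-zV)^{-1}$.

\begin{theorem}\label{t:uni}
The Green's operator of an admissible system is unicellular on $L^p(w)$, $1\le p<\infty$. Its closed invariant subspaces are
$$M_c=\{f:\ f=0\text{ a.e. on }[0,c]\},\qquad 0\le c\le1.$$
\end{theorem}

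We deduce this from an exact growth formula. Call a solution $Y(x,z)$ of \eqref{sys}, with fixed $f\in L^1(w)$, \emph{tame} if $Y(0,z)$ is entire and of \emph{minimal type}, meaning that $\log^+\|Y(0,z)\|=o(|z|^{1/n})$. Its \emph{starting point} $\alpha$ is the largest $x>0$ such that $y=0$ on $[0,x]\times\bC$, and $\alpha=0$ if there is no such $x$. When $Y(0,z)\equiv0$ and $f\ne0$ we have $\alpha=\min\supp f$. Supports refer to the measure $w\,dx$.

\begin{theorem}\label{t:tit}
Let $Y$ be a tame solution with starting point $\alpha$. Let $0\ne g\in L^1(w)$, $\beta=\max\supp g$, and
$$F(z)=\int_0^1y(x,z)g(x)w(x)\,dx.$$
If $\alpha<\beta$, then, with the principal branch of the root,
$$\frac1R\log|F(R^nz)|\longrightarrow\big(T(\beta)-T(\alpha)\big)\re z^{1/n}\quad\text{in }\Ll(\bC)\text{ as }R\to\infty.$$
In particular, $F\equiv0$ if and only if $\beta\le\alpha$.
\end{theorem}

For $y^{(n)}=zy+f$ this is a form of Titchmarsh's theorem. In \S\ref{ss:app} we use it to find the spectra of all rank one perturbations of $V$ and to derive a uniqueness theorem for the system.

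Next we turn to the differential operator. Fix $0\ne Y_0\in\bC^n$, and let $\phi_0$ be the first component of the solution with $z=0$, $f=0$ and $Y(0)=Y_0$. On $L^2(w)$ define $D$ and the functional $\kappa$ by
$$D(Vf+c\phi_0)=f,\qquad \kappa(Vf+c\phi_0)=c.$$
Then $DV=I$ and $\ker D=\bC\phi_0$. As in \cite{AB}, $C^\infty(D)$ is the intersection of the domains of all $D^j$, with the seminorms $\|D^jy\|$. A closed $D$-invariant subspace $\cJ$ of it is \emph{residual} if $D-z$ is bijective on $\cJ$ for every $z\in\bC$.

\begin{theorem}\label{t:res}
The residual subspaces of $C^\infty(D)$ are exactly
$$\cJ_c=\{y\in C^\infty(D):\ y=0\text{ on }[0,c],\ \kappa(D^jy)=0\text{ for all }j\ge0\},\qquad0\le c\le1.$$
\end{theorem}

The method also applies to separated boundary conditions
\begin{equation}\label{bc}
Y(0)\in E_0,\quad Y(1)\in E_1,\qquad\dim E_0=k,\quad\dim E_1=n-k,\quad 1\le k\le n-1,
\end{equation}
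where $E_0,E_1\subset\bC^n$ are spanned by real vectors.

\begin{theorem}\label{t:com}
For every admissible system the root functions of the problem \eqref{bc} are complete in $L^p(w)$, $1\le p<\infty$. The number of eigenvalues in $|z|\le r$, counted as zeros of the characteristic determinant, is asymptotic to $\pi^{-1}\sin(k\pi/n)\,T(1)\,r^{1/n}$.
\end{theorem}

For constant leading coefficient and weight, completeness under irregular separated conditions is Shkalikov's theorem \cite{Sh}. That theorem, like the other classical results above, allows complex lower order coefficients. Our proofs need real ones.

The main difficulty is that, for integrable coefficients, solutions can only be estimated up to factors $e^{o(R)}$, where $R=|z|^{1/n}$. This is too rough for the factorization theory on which the analytic proofs of Titchmarsh's theorem rest. We replace that theory by a real-variable argument (Lemma \ref{l:low}), which shows that a nonzero solution grows at some positive exponential rate, on every scale and arbitrarily close to its starting point. In a scaling limit, subharmonicity then leaves only one possible positive rate, the largest one.

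Section \ref{s:ex} contains examples and Section \ref{s:pre} background material. In Section \ref{s:model} we construct an asymptotic model for the solutions. Theorems \ref{t:uni} and \ref{t:tit} are proved in Section \ref{s:green}, and Theorems \ref{t:res} and \ref{t:com} in Section \ref{s:D}.

\section{Examples}\label{s:ex}

\subsection{Scalar equations}
The equation $y^{(n)}+\sum_{j<n}q_jy^{(j)}=w(zy+f)$ is admissible if $q_j,w$ are real and integrable and $w>0$. So is the beam equation
$$(py'')''+(qy')'+ry=w(zy+f)$$
with real integrable $1/p,q,r,w$ and $p,w>0$. Here $Y=(y,y',py'',(py'')'+qy')$ and $T'=(w/p)^{1/4}$. Sturm--Liouville equations, and equations in divergence form of any even order, are handled in the same way.

\subsection{Strings of order $n$}
Let $m$ be a finite measure without atoms whose absolutely continuous part charges every interval, and put
\begin{equation}\label{string}
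Vf(x)=\int_0^x\frac{(x-t)^{n-1}}{(n-1)!}f(t)\,dm(t).
\end{equation}
In a new variable proportional to $x+m([0,x])$ this is the Green's operator of an admissible system. Hence it is unicellular on $L^p(m)$.

\subsection{A singular string of order four}\label{ss:null}
For $n=2$ the theory of de Branges covers singular measures in \eqref{string} as well. For $n=4$ the conclusion can fail. The example is a geometric version of Schoenberg's eigensplines \cite{Sc}.

Let $m=\sum_{k\ge0}(3/4)^k\delta_{2^{-k}}$ and $\mu=\sqrt7-3$, so that $\mu^2+6\mu+2=0$. On $[1/2,1]$ let $y$ be the cubic with $y(1/2)=y(1)=0$, $y''(1/2)=\mu$ and $y''(1)=1$. Then
$$y'(1)=\frac{\mu+2}{12},\qquad y'(1/2)=-\frac{2\mu+1}{12}=\frac\mu2\,y'(1).$$
Hence $y(x/2)=\frac\mu4y(x)$ extends $y$ to a $C^2$ spline on $(0,1]$ which vanishes at all points $2^{-k}$. Since $|2\mu|^2<3/4$, the derivatives of order at most three tend to zero at $0$, and $y^{(4)}=f\,m$ on $(0,1)$ with $0\ne f\in L^2(m)$, $f(1)=0$. Thus $\ker V$ contains both $f$ and $1_{\{1\}}$, and $V$ is not unicellular.

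\section{Preliminaries}\label{s:pre}

Let $h_1(z)\ge\dots\ge h_n(z)$ be the real parts of the $n$-th roots of $z$, and put $H_k=h_1+\dots+h_k$. Thus $h_1=\re z^{1/n}\ge0$ and $H_0=H_n=0$. As $\arg z$ runs through $[0,\pi]$, we have $h_j(z)=|z|^{1/n}\cos\theta$ with $\theta$ running through $[(j-1)\pi/n,j\pi/n]$, upwards for odd $j$ and downwards for even $j$. Consequently:
\begin{itemize}
\item for $1\le k<n$, off the half-line $(-1)^k[0,\infty)$ we have $h_k>h_{k+1}$, and $H_k$ is harmonic;
\item in each open quadrant the functions $0,h_1,\dots,h_n$ are harmonic and take distinct values;
\item the mean of $H_k$ over the unit circle is $\frac n\pi\sin\frac{k\pi}n$.
\end{itemize}

We use scaling limits in the manner of Azarin \cite{Az}. They rest on the following compactness theorem \cite[Theorem 4.1.9]{Ho}.

\begin{theorem}\label{t:hor}
Let $v_j$ be subharmonic in $\bC$ and locally uniformly bounded above. Then either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $\Ll$ to a subharmonic function. If $v_j\to v$ in $\Ll$ and $v$ is subharmonic, then $\limsup_j\max_Kv_j\le\max_Kv$ for every compact set $K$.
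\end{theorem}

We say that an entire function $F$, possibly vector-valued, has \emph{profile} $\psi$ if $R^{-1}\log\|F(R^nz)\|\to\psi(z)$ in $\Ll$. Three consequences will be needed.
\begin{enumerate}[(P1)]
\item If $\log\|F(z)\|\le C(1+|z|^{1/n})$, then $F$ has profile $\psi$ if and only if every sequence $R\to\infty$ has a subsequence along which the convergence holds a.e. This follows from Theorem \ref{t:hor}.
\item If $R^{-1}\log^+\|F(R^nz)\|\to0$ in $\Ll$, then $F$ has minimal type, by the sub-mean value inequality.
\item A scalar function with profile $tH_k$, $t>0$, $1\le k<n$, has $(t+o(1))\pi^{-1}\sin(k\pi/n)r^{1/n}$ zeros in $|z|\le r$. Indeed, the Riesz measures converge weakly, and Jensen's formula gives the mass of the limit.
\end{enumerate}

The transfer matrix of \eqref{sys} with $f=0$, from $s$ to $t$, is denoted by $W(t,s;z)$. Its determinant is $\exp\int_s^t\operatorname{tr}A$. We record three elementary facts.
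\begin{enumerate}[(S1)]
\item If $y=0$ on an interval, then $Y=0$ and $wf=0$ there. Indeed, by (iii) each $a_j$ is positive on a set of positive measure in every subinterval, so the continuous functions $Y_2,\dots,Y_n$ vanish one after another. In particular, $D$ and $\kappa$ are well defined.
\item The \emph{adjoint system} for a row vector $Z$,
\begin{equation}\label{adj}
-Z'=ZA+w\,(zZ_n+g)\,e_1^T,
\end{equation}
becomes admissible in the unknowns $Z_{n+1-j}(1-x)$, with $T(1)-T(1-x)$ in place of $T$.
\item The unknowns $(-1)^{j-1}Y_j(1-x)$ satisfy an admissible system in which $z$ and $f$ are multiplied by $(-1)^n$.
\end{enumerate}

Locally the lower order terms can be removed. This is P\'olya's factorization \cite{Po}.

\begin{lemma}\label{l:pol}
Let $x_0\in[0,1]$, and let $\Lambda_0$ be real and lower triangular with positive diagonal. Near $x_0$ there is an absolutely continuous matrix function $\Lambda$ of the same kind, with $\Lambda(x_0)=\Lambda_0$, such that $\tilde Y=\Lambda^{-1}Y$ satisfies
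\begin{equation}\label{normal}
\tilde Y_j'=b_j\tilde Y_{j+1}\quad(j<n),\qquad\tilde Y_n'=b_n(z\tilde Y_1+f/\Lambda_{11}),
\end{equation}
where the $b_j$ are nonnegative and integrable and $b_1\cdots b_n=a_1\cdots a_n$.
\end{lemma}

\begin{proof}
Near $x_0$ the leading principal minors of $W(x,x_0;0)\Lambda_0$ are positive. So this matrix factors as $\Lambda N$, with $\Lambda$ as in the statement and $N$ upper triangular with unit diagonal. Differentiation gives
$$\Lambda^{-1}A\Lambda-\Lambda^{-1}\Lambda'=N'N^{-1}.$$
The left side vanishes above the superdiagonal, and the right side is strictly upper triangular. Only the entries $b_j=a_j\Lambda_{j+1,j+1}/\Lambda_{jj}$ remain. Finally, $\Lambda^{-1}e_n=e_n/\Lambda_{nn}$ and $y=\Lambda_{11}\tilde Y_1$, which gives $b_n=w\Lambda_{11}/\Lambda_{nn}$.
\end{proof}

Norms of vectors and their exterior products are Euclidean, and matrices carry the operator norm. For a square matrix $P$ and matrices $K,L$ of suitable sizes,
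\begin{equation}\label{aval}
\|KP\|\,\|PL\|\le\|KPL\|\,\|P\|+\|{\wedge^2P}\|\,\|K\|\,\|L\|.
\end{equation}
To see this, note that for rows $a,b$ and columns $u,v$,
$$|(aPv)(bPu)-(aPu)(bPv)|\le\|{\wedge^2P}\|\,\|a\|\,\|b\|\,\|u\|\,\|v\|.$$
Put $a=a_0K$ and $u=Lu_0$, and maximize over unit vectors $a_0,u_0,b,v$. The inequality is a simple form of the avalanche principle \cite{GS}.

\section{The asymptotic model}\label{s:model}

We first find the growth of all singular values of $W$. The upper bound is obtained as in the proof of the Krein--de Branges type formula \cite{Ro}.

\begin{lemma}\label{l:up}
For every $\eps>0$ there is $C$ such that, for $0\le s\le t\le1$, $z\in\bC$ and $1\le k\le n$,
$$\|{\wedge^kW(t,s;z)}\|\le C\exp\big(H_k(z)(T(t)-T(s))+\eps|z|^{1/n}\big).$$
\end{lemma}

\begin{proof}
We may assume $z=\zeta^n$ with $|\zeta|\ge1$. Indices are taken modulo $n$. Conjugation by $\diag(1,\zeta,\dots,\zeta^{n-1})$ turns the coefficient matrix into $\zeta\sum_ja_je_je_{j+1}^T+B$, where $|B_{jl}|\le|A_{jl}|$. Put $\tau=T'$ and
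$$\theta(x,\rho)=\sum_{j=1}^n\Big|a_j(x)\frac{\rho_{j+1}}{\rho_j}-\tau(x)\Big|,\qquad\rho\in(0,\infty)^n.$$
Then $\inf_\rho\theta(x,\rho)=0$ for a.e. $x$. If $\tau(x)>0$, take $\rho_{j+1}/\rho_j=\tau/a_j$. If some $a_i(x)=0$, make the ratios with $j\ne i$ small.

Let $\rho^{(i)}$ be a dense sequence. By dominated convergence, $\int\min_{i\le N}\theta(x,\rho^{(i)})\,dx\to0$. So there is a measurable function $\rho(x)$ with finitely many values such that $\int\theta(x,\rho(x))\,dx<\eps/(2n)$. After a change on a set of small measure it is a step function.

On each interval of constancy conjugate by $\diag\rho$. The coefficient matrix becomes $\zeta\tau\Pi+E$, where $\Pi$ is the cyclic permutation matrix and $\|E\|\le|\zeta|\theta+C\|A\|$. The matrix $\zeta\Pi$ is normal, and its eigenvalues are the $n$-th roots of $z$. Hence the logarithmic derivative of the norm of an exterior product of $k$ solutions is at most $\tau H_k(z)+k\|E\|$. The conjugations cost a factor polynomial in $|\zeta|$, and the lemma follows.
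\end{proof}

For subspaces as in \eqref{bc}, let $\eps_0$ be the exterior product of a real orthonormal basis of $E_0$. Let $\eps_1$ be the exterior product of $k$ real orthonormal rows annihilating $E_1$. The characteristic determinant of \eqref{bc} is
$$\Delta(z)=\eps_1\,{\wedge^kW(1,0;z)}\,\eps_0.$$

\begin{lemma}\label{l:det}
Both $\Delta$ and $\wedge^kW(1,0;\cdot)$ have profile $T(1)H_k$.
\end{lemma}

\begin{proof}
Put $z_0=(-1)^{k-1}$, $\lambda=H_k(z_0)$ and $\bW(t,s)=\wedge^kW(t,s;R^nz_0)$. Call a quantity attached to $[s,t]$ \emph{maximal} if it equals $\exp R\big(\lambda(T(t)-T(s))+o(1)\big)$. By Lemma \ref{l:up}, only lower bounds need proof.

\emph{Step 1: short intervals.} Suppose the system has the form \eqref{normal} on $[s,t]$, and conjugate by $\diag(1,R,\dots,R^{n-1})$. The coordinates $X_S$ in the $k$-th exterior power are indexed by the $k$-element subsets of $\mathbb Z/n\mathbb Z$, and they satisfy
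\begin{equation}\label{comp}
X_S'=R\sum_{S\to S'}b_jX_{S'}.
\end{equation}
Here $S\to S'$, with label $j$, means that $S'$ arises by replacing $j\in S$ with $j+1\notin S$. For $j=n$, the sign of the permutation cancels the sign of $z_0$.

This directed graph is strongly connected and invariant under rotation. Its adjacency matrix is the case $R=b_j=1$ of \eqref{comp}, so its eigenvalues are the sums of $k$ distinct $n$-th roots of $z_0$. Its Perron eigenvalue is therefore $\lambda$. Let $l,r$ be positive left and right Perron vectors with $\sum l_Sr_S=1$. The numbers $q_{SS'}=l_Sr_{S'}/\lambda$ define a probability measure on the edges. Both of its marginals equal $(l_Sr_S)$, and by symmetry each label has mass $1/n$.

For a positive solution of \eqref{comp} put $\xi_S=X_S/r_S$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
\Big(\sum_Sl_Sr_S\log X_S\Big)'=R\lambda\sum_{S\to S'}q_{SS'}\,b_j\frac{\xi_{S'}}{\xi_S}\ge R\lambda\,(b_1\cdots b_n)^{1/n}=R\lambda T'.
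\end{equation}
(This is the device behind the variational formula in \cite{DV}.) Hence $\|\bW(t,s)\|$ is maximal.

\emph{Step 2: all intervals.} Let $x_1\le x_2<x_3\le x_4$, and suppose $\|\bW\|$ is maximal on $[x_1,x_3]$ and on $[x_2,x_4]$. Apply \eqref{aval} with $K=\bW(x_4,x_3)$, $P=\bW(x_3,x_2)$ and $L=\bW(x_2,x_1)$. Singular values show that $\|{\wedge^2(\wedge^kW)}\|=\|{\wedge^{k-1}W}\|\,\|{\wedge^{k+1}W}\|$, and $H_{k-1}+H_{k+1}<2H_k$ at $z_0$. By Lemma \ref{l:up} the last term in \eqref{aval} is exponentially smaller than the left side. So $\|\bW(x_4,x_1)\|$ is maximal. By Lemma \ref{l:pol} and compactness, $\|\bW(1,0)\|$ is maximal.

\emph{Step 3: boundary conditions.} An echelon basis shows that $E_0=\Lambda_0\operatorname{span}\{e_j:j\in S\}$ for some $S$ and some real lower triangular $\Lambda_0$ with unit diagonal. Use Lemma \ref{l:pol} at $0$ with this $\Lambda_0$. Up to a constant and a power of $R$, the vector $\eps_0$ then corresponds to the solution of \eqref{comp} with $X(0)=e_S$.

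For fixed small $s>0$, all coordinates of $X(s)$ are bounded below uniformly in $R\ge1$. This is because the graph is strongly connected and each $b_j$ has positive integral over every interval. Integrating \eqref{amgm} from $s$ and letting $s\to0$, we see that $\|\bW(t,0)\eps_0\|$ is maximal for small $t$.

Now \eqref{aval} with $K=\bW(1,t)$, $P=\bW(t,0)$, $L=\eps_0$ shows that $\|\bW(1,0)\eps_0\|$ is maximal. By (S2) the same is true of $\|\eps_1\bW(1,0)\|$. One more application, with $K=\eps_1$, $P=\bW(1,0)$, $L=\eps_0$, shows that $|\Delta(R^nz_0)|$ is maximal.

\emph{Step 4: other $z$.} Apply Theorem \ref{t:hor} to the rescaled logarithm of either function in the statement. Every limit is at most $T(1)H_k$, with equality at $z_0$. By the maximum principle it equals $T(1)H_k$ off the half-line $(-1)^k[0,\infty)$.
\end{proof}

Given a sequence $R\to\infty$, call $z$ \emph{regular} if it lies off the coordinate axes and
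$$R^{-1}\log\|{\wedge^kW(1,0;R^nz)}\|\to T(1)H_k(z)\quad\text{for all }k.$$
By Lemma \ref{l:det}, every sequence has a subsequence for which almost every $z$ is regular. For such $z$ take a singular value decomposition
$$W(1,0;R^nz)=\sum_j\sigma_j\bu_j\bv_j^*,\qquad\sigma_j=e^{R(h_jT(1)+o(1))},$$
where $h_j=h_j(z)$. Put $\Phi_j(x)=W(x,0;R^nz)\bv_j$, and let $\Psi_j(x)$ be the rows of the dual basis. The next result says that these solutions behave like pure exponentials.

\begin{proposition}\label{p:model}
If $z$ is regular, then uniformly in $x\in[0,1]$
\begin{equation}\label{modes}
\|\Phi_j(x)\|\le e^{R(h_jT(x)+o(1))},\qquad\|\Psi_j(x)\|\le e^{R(-h_jT(x)+o(1))}.
\end{equation}
If $Y$ is a tame solution and $c_j(x)=\Psi_j(x)Y(x,R^nz)$, then uniformly in $x$
\begin{equation}\label{model}
Y(x,R^nz)=\sum_{h_j>0}c_j(1)\Phi_j(x)+O(e^{o(R)}),\qquad|c_j(1)|\le e^{o(R)}\ \text{ if }h_j>0.
\end{equation}
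\end{proposition}

\begin{proof}
We omit the parameter $R^nz$. The rows $\bu_i^*W(1,x)$ satisfy $\bu_i^*W(1,x)\Phi_l(x)=\sigma_i\delta_{il}$. Contracting $\Phi_1\wedge\dots\wedge\Phi_j$ with the first $j-1$ of them therefore gives $\pm\sigma_1\cdots\sigma_{j-1}\Phi_j$. Hence
$$\|\Phi_j(x)\|\le\frac{\|{\wedge^{j-1}W(1,x)}\|\,\|{\wedge^jW(x,0)}\|}{\|{\wedge^{j-1}W(1,0)}\|},$$
and Lemma \ref{l:up} yields the first bound in \eqref{modes}. The second follows from Cramer's rule, since $\sum h_j=0$ and $|\det W(x,0)|$ is bounded below.

By variation of constants, $c_j'=\Psi_je_nfw$, and $|c_j(0)|\le e^{o(R)}$. If $h_j<0$, this gives $|c_j(x)|\le e^{R(-h_jT(x)+o(1))}$. If $h_j>0$, the same bound holds for $|c_j(x)-c_j(1)|$. Since $Y=\sum c_j\Phi_j$, we obtain \eqref{model}.
\end{proof}

\section{Green's operators}\label{s:green}

Everything now depends on showing that $c_1(1)$ is not exponentially small when the starting point is $0$. We begin with a weaker bound. Its strength is that it holds for all large $R$ and on arbitrarily short intervals.

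\begin{lemma}\label{l:low}
Let $Y$ solve \eqref{sys} and be entire in $z$. If $x>0$ and $y$ does not vanish identically on $[0,x]\times\bC$, then
$$\liminf_{R\to\infty}\frac1R\log\max\{|y(\xi,z)|:\ 0\le\xi\le x,\ |z|=R^n\}>0.$$
\end{lemma}

\begin{proof}
Write $y=\sum_kz^ky_k$. Some continuous function $y_{k_0}$ is nonzero at a point of $(0,x)$. Using Lemma \ref{l:pol} and multiplying by a complex constant, we may assume that on an interval $J=[s,t]\subset[0,x]$ the system has the form \eqref{normal} and $\re y_{k_0}\ge1$.

Extend the sequence $b_j$ periodically. For a real function $v=v^{[0]}$ on $J$, write $(v^{[i-1]})'=b_iv^{[i]}$ whenever continuous $v^{[i]}$ exist. Comparing powers of $z$ in \eqref{normal} gives
\begin{equation}\label{chain}
v^{[nk]}=\re y_{k_0}\ge1\qquad\text{for }v=\re y_{k_0+k}.
\end{equation}
We claim that such a function cannot be very small. Put $P_0=1$ and
$$P_j(\xi)=\int_{s<\xi_j<\dots<\xi_1<\xi}b_1(\xi_1)\cdots b_j(\xi_j)\,d\xi_1\cdots d\xi_j.$$
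Then $P_j^{[j]}=1$ and $0\le P_j\le B^j/j!$, where $B=1+\int_J(b_1+\dots+b_n)$. For $t_0\le\dots\le t_j$ in $J$ we have the classical identity (see \cite{Kar})
\begin{equation}\label{GT}
\det\big[P_0(t_i),\dots,P_{j-1}(t_i),v(t_i)\big]_{i=0}^j=\int v^{[j]}(t_{j,0})\prod_{l=1}^j\prod_{i=0}^{j-l}b_l(t_{l,i})\,dt_{l,i}.
\end{equation}
The integral is over the arrays with $t_{0,i}=t_i$ and $t_{l-1,i}\le t_{l,i}\le t_{l-1,i+1}$. To verify it, subtract each row from the next, write the differences as integrals against $b_1$, and repeat.

Let $m_j$ be the maximum of \eqref{GT} over the points $t_i$ when $v=P_j$, so that $m_0=1$. If $v^{[j]}\ge1$, then \eqref{GT} is at least as large as for $P_j$. Expansion along the last column gives $m_j\le(j+1)m_{j-1}\max_J|v|$.

Next we bound $m_N$ from below. By (iii) there are $\delta>0$ and a set $G\subset J$ of positive measure with $b_l\ge\delta1_G$ for all $l$. Replacing every $b_l$ by $\delta1_G$ can only decrease \eqref{GT} for $v=P_N$. It turns $P_j$ into $\gamma^j/j!$, where $\gamma(\xi)=\delta\int_s^\xi1_G$. Choosing $\gamma(t_i)=i\gamma(t)/N$ in the resulting Vandermonde determinant, we obtain
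$$m_N\ge(\gamma(t)/N)^{N(N+1)/2}.$$

Set $\rho_j=j!\,m_j/((j+1)m_{j-1})$. We have shown that
\begin{equation}\label{cheb}
\max_J|v|\ge\rho_j/j!\quad\text{whenever }v^{[j]}\ge1.
\end{equation}
Taking $v=P_j$ gives $\rho_j\le B^j$. On the other hand, $j!\ge(j/e)^j\ge e^{-2N}N^j$ for $j\le N$, so that
$$\prod_{j=1}^N\rho_j=\frac{m_N}{(N+1)!}\prod_{j=1}^Nj!\ge e^{-CN^2}.$$
For large $N$ the interval $[N/2,N]$ contains at least $N/(3n)$ multiples of $n$. Since every factor is at most $B^N$, one of these multiples, say $j=nk$, satisfies $\rho_j\ge e^{-C_1N}$, with $C_1>0$ independent of $N$. By \eqref{chain} and \eqref{cheb},
$$\max_J|y_{k_0+k}|\ge(c/N)^j,\qquad c=e^{-2C_1}.$$
Finally take $N=\lfloor cR/e\rfloor$. By Cauchy's inequality, the maximum of $|y|$ over $J\times\{|z|=R^n\}$ is at least $(cR/N)^j\ge e^{N/2}$.
\end{proof}

We now improve this to the exact rate.

\begin{proposition}\label{p:main}
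If $Y$ is a tame solution with starting point $\alpha<1$, then $Y(1,\cdot)$ has profile $(T(1)-T(\alpha))h_1$.
\end{proposition}

\begin{proof}
If $\alpha>0$, then $Y(\alpha,z)\equiv0$ by (S1). Restricting to $[\alpha,1]$, we may therefore assume $\alpha=0$.

\emph{Step 1: the scaling limit.} Put $t_i=T(1/i)$ for $i\ge1$. The functions
\begin{equation}\label{ui}
z\mapsto\frac1R\log^+\max_{x\le1/i}\|Y(x,R^nz)\|
\end{equation}
are subharmonic. By Lemma \ref{l:up} they are at most $t_ih_1(z)+o(1)$, locally uniformly. Given a sequence $R\to\infty$, pass to a subsequence such that almost every $z$ is regular and, for each $i$, \eqref{ui} converges in $\Ll$ and a.e. to a subharmonic function $u_i$.

Fix a regular $z$ at which all these sequences converge. Along a further subsequence, depending on $z$, the numbers $-R^{-1}\log|c_j(1)|$ with $h_j>0$ have limits $d_j\in[0,\infty]$. By the two bounds \eqref{modes}, the norm of the sum in \eqref{model} equals $\max_{h_j>0}|c_j(1)|e^{Rh_jT(x)}$ up to a factor $e^{o(R)}$. Hence
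\begin{equation}\label{lines}
u_i(z)=\max_{h_j>0}\big(t_ih_j(z)-d_j(z)\big)^+\qquad\text{for all }i.
\end{equation}
It follows that $u_i/t_i$ decreases with $i$, a.e. and therefore everywhere. Its limit $v$ is subharmonic, $0\le v\le h_1$, and $v(z)\in\{0,h_1(z),\dots,h_n(z)\}$ for a.e. $z$.

\emph{Step 2: either $v=h_1$ or $v=0$.} In an open quadrant, list the harmonic functions $0,h_1,\dots,h_n$ in decreasing order. Suppose $v$ is bounded above by one of them. By the maximum principle it either equals that function or is strictly smaller everywhere. In the second case it is bounded by the next function, a.e. and hence everywhere. So in each quadrant $v$ coincides with one function from the list.

Consequently $v(\zeta^n)$ is subharmonic and positively homogeneous of degree one. Such a function is convex (see \cite[Lectures 8--9]{Le}). It is piecewise linear, with pieces $0$ or $\re(\omega\zeta)$, $\omega^n=1$. A convex function majorizes its linear pieces, and this one is invariant under multiplication of $\zeta$ by $n$-th roots of unity. If some piece is nonzero, it follows that $v(\zeta^n)\ge\max_\omega\re(\omega\zeta)=h_1(\zeta^n)$.

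\emph{Step 3: $v=0$ is impossible.} Suppose $v=0$. By Dini's theorem for upper semicontinuous functions, $u_i/t_i\to0$ locally uniformly. We show that $U_i(\zeta)=u_i(\zeta^n)$ vanishes near the unit circle for large $i$.

Fix $|\zeta_0|=1$ and put $\ell(\zeta)=\im(\zeta\bar\zeta_0)$. Choose a closed disc $B$ centred at $\zeta_0$ and $\eta>0$ such that each function $\re(\omega\zeta)$ either equals $\pm\ell$ or has modulus at least $\eta$ on $B$. Choose $i_0$ with $U_{i_0}\le\eta t_{i_0}/2$ on $B$. By \eqref{lines}, $d_j\ge h_jt_{i_0}/2$ whenever $h_j\ge\eta$. These terms therefore drop out of \eqref{lines} once $t_i\le t_{i_0}/2$. For such $i$ and a.e. $\zeta\in B$,
$$U_i(\zeta)=\big(t_i|\ell(\zeta)|-d(\zeta)\big)^+,$$
where $d(\zeta)\in[0,\infty]$ does not depend on $i$.

In particular $U_i\le t_i|\ell|$ throughout the interior of $B$, so $U_i$ vanishes on the diameter $\ell=0$. Comparison with harmonic measure in the two half-discs gives $U_i\le C|\ell|\max_BU_i$ on the concentric disc $B'$ of half the radius. For some large $i_1$ we thus have $U_{i_1}\le t_{i_1}|\ell|/2$ on $B'$. Then $d\ge t_{i_1}|\ell|/2$ a.e. there, and $U_i=0$ in the interior of $B'$ as soon as $t_i\le t_{i_1}/2$.

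By compactness, some $u_i$ vanishes on the unit circle. By Theorem \ref{t:hor}, the maximum of \eqref{ui} over that circle tends to zero. This contradicts Lemma \ref{l:low}.

\emph{Step 4: conclusion.} We have $v=h_1$, so $u_1=T(1)h_1$. In \eqref{lines} this forces $d_1=0$, whichever further subsequence was chosen. Thus $|c_1(1)|=e^{o(R)}$ for a.e. $z$. Since $\|Y(1,R^nz)\|\ge\sigma_1|c_1(1)|$, the proposition follows from (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tit}]
If $\beta\le\alpha$, then clearly $F\equiv0$. Otherwise, restricting to $[\alpha,\beta]$, we may assume $\alpha=0$ and $\beta=1$. Let $Z$ solve \eqref{adj} with $Z(1)=0$. By (S1), (S2) and Proposition \ref{p:main}, both $Y(1,\cdot)$ and $Z(0,\cdot)$ have profile $T(1)h_1$.

Given a sequence $R\to\infty$, pass to a subsequence such that almost every $z$ is regular and both limits hold at $z$. For such $z$,
$$Z(0,R^nz)=\int_0^1e_1^TW(x,0;R^nz)\,gw\,dx=\sum_j\gamma_j\bv_j^*,\qquad\gamma_j=\int_0^1e_1^T\Phi_j\,gw\,dx.$$
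By \eqref{modes}, $|\gamma_j|\le e^{R(h_j^+T(1)+o(1))}$. Since $h_2^+<h_1$, we must have $|\gamma_1|=e^{R(h_1T(1)+o(1))}$. By \eqref{model}, uniformly in $x$,
$$Y(x,R^nz)=c_1(1)\Phi_1(x)+O\big(e^{R(h_2^+T(1)+o(1))}\big).$$
Taking $x=1$ gives $|c_1(1)|=e^{o(R)}$. Integrating the first component against $gw$ gives
$$F(R^nz)=c_1(1)\gamma_1+O\big(e^{R(h_2^+T(1)+o(1))}\big).$$
Hence $R^{-1}\log|F(R^nz)|\to T(1)h_1(z)$ for a.e. $z$, and (P1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
Each $M_c$ is invariant. Let $M\ne\{0\}$ be closed and invariant, and let $c$ be the largest number with $M\subset M_c$. Let $0\ne g\in L^{p'}(w)$ annihilate $M$. For $f\in M$ we have $V_zf\in M$, so $\int(V_zf)gw\equiv0$. By Theorem \ref{t:tit}, $f$ vanishes on $[0,\max\supp g]$. Thus $\max\supp g\le c$, and $g$ annihilates $M_c$. By the Hahn--Banach theorem, $M=M_c$.
\end{proof}

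\subsection{Some applications}\label{ss:app}

The first application describes all quasi-nilpotent rank one perturbations of $V$. Taking $f=\phi_0$ shows that $V$ is the only quasi-nilpotent right inverse of $D$.

\begin{corollary}
Let $f,g\in L^2(w)$ be nonzero, $\alpha=\min\supp f$ and $\beta=\max\supp g$. The operator $u\mapsto Vu+(\int ugw)f$ is quasi-nilpotent if and only if $\beta\le\alpha$. Otherwise the number of its eigenvalues of modulus at least $1/r$, with algebraic multiplicities, is asymptotic to $\pi^{-1}\sin(\pi/n)\,(T(\beta)-T(\alpha))\,r^{1/n}$.
\end{corollary}

\begin{proof}
The reciprocals of the nonzero eigenvalues are the zeros of the perturbation determinant $1-z\int fgw-z^2\int(V_zf)gw$. It equals $1$ if $\beta\le\alpha$. Otherwise it has profile $(T(\beta)-T(\alpha))h_1$ by Theorem \ref{t:tit} and (P1), and (P3) applies.
\end{proof}

Next comes a uniqueness theorem of the kind that motivated Remling's question. The unitary class of $V$ determines the equation up to a Liouville transformation.

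\begin{corollary}
Let $V,\tilde V$ be the Green's operators of two admissible systems, and let $U:L^2(w)\to L^2(\tilde w)$ be unitary with $UV=\tilde VU$. Then $n=\tilde n$, $T(1)=\tilde T(1)$, and $Uf=\eta\cdot(f\circ T^{-1}\circ\tilde T)$, where $\eta=U1$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:uni}, $UM_c=\tilde M_{\tilde c}$ for an increasing bijection $c\mapsto\tilde c$. As $U$ intertwines the orthogonal projections onto these spaces, $U1_{[c,1]}=\eta1_{[\tilde c,1]}$. Step functions are dense and $U$ is onto, so $\eta\ne0$ a.e. for $\tilde w\,dx$. For $c<1$ apply Theorem \ref{t:tit} to both sides of
$$\langle V_z1_{[c,1]},1\rangle=\langle\tilde V_z(\eta1_{[\tilde c,1]}),\eta\rangle.$$
This gives $n=\tilde n$ and $T(1)-T(c)=\tilde T(1)-\tilde T(\tilde c)$, and the formula follows.
\end{proof}

The Cauchy data may also be placed at an interior point, as for the operators $V_\beta$ of \cite{AB}.

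\begin{corollary}
Let $n$ be odd and $0<c<1$, and define $V^{(c)}$ as $V$ but with $Y(c)=0$. Each closed invariant subspace of $V^{(c)}$ in $L^p(w)$, $1\le p<\infty$, consists of all functions that vanish a.e. on some interval $[a,b]$ with $a\le c\le b$.
\end{corollary}

\begin{proof}
Splitting at $c$ gives $V^{(c)}=V_-\oplus V_+$. By (S3), $V_+$ and $-V_-$ are Green's operators of admissible systems. Let $M$ be invariant, let $f=f_-+f_+\in M$, and let $g$ annihilate $M$. The corresponding functions of Theorem \ref{t:tit} satisfy $F_-+F_+\equiv0$. If they were nonzero, their common profile would be a positive multiple of both $h_1(-z)$ and $h_1(z)$, which is impossible. So both vanish, and Theorem \ref{t:tit} gives $f_\pm gw=0$ a.e. Hence $f_\pm\in M$, and Theorem \ref{t:uni} applies on each side.
\end{proof}

For even $n$ this is false: for $y^{(n)}=f$ and $c=1/2$, the functions symmetric about $c$ form an invariant subspace.

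\section{$D$-invariant subspaces and root functions}\label{s:D}

\subsection{Residual subspaces}

The kernel of $D-z$ is spanned by $\phi_z=(I-zV)^{-1}\phi_0$, the first component of the solution with $f=0$ and $Y(0)=Y_0$. Note that $\kappa(\phi_z)=1$. Since $y=\sum_{j<N}\kappa(D^jy)V^j\phi_0+V^ND^Ny$, every continuous functional on $C^\infty(D)$ has the form
\begin{equation}\label{fun}
\varphi(y)=\sum_{j<N}\lambda_j\kappa(D^jy)+\int_0^1(D^Ny)\,gw\,dx,\qquad g\in L^2(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:res}]
The space $\cJ_c$ is closed, and it is $D$-invariant by (S1). The operator $V_z$ inverts $D-z$ on it, so it is residual.

Conversely, let $\cJ$ be residual and $y\in\cJ$. The solution $u_z\in\cJ$ of $(D-z)u_z=y$ has the form $u_z=V_zy+\ell(z)\phi_z$, where $\ell(z)=\kappa(u_z)$. For $\varphi\in\cJ^\perp$,
\begin{equation}\label{ell}
\ell(z)\varphi(\phi_z)=-\varphi(V_zy).
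\end{equation}
Since $\phi_z\notin\cJ$, for each $z$ some $\varphi\in\cJ^\perp$ has $\varphi(\phi_z)\ne0$. Hence $\ell$ is entire.

Take $0\ne\varphi\in\cJ^\perp$ as in \eqref{fun}, and put $P(z)=\sum\lambda_jz^j$. From $D^ju_z=z^ju_z+\sum_{i<j}z^{j-1-i}D^iy$ we get
\begin{equation}\label{PQ}
P(z)\ell(z)+z^N\int_0^1u_z\,gw\,dx+Q(z)=0
\end{equation}
with a polynomial $Q$. If $g=0$, then $P\ne0$ and $\deg Q<\deg P$, so $\ell\equiv0$.

Suppose $g\ne0$, and let $\beta=\max\supp g$. By Theorem \ref{t:tit} and (P1), the function $\varphi(\phi_z)=P(z)+z^N\int\phi_zgw$ has profile $T(\beta)h_1$. By Lemma \ref{l:up},
$$\log|\varphi(V_zy)|\le T(\beta)h_1(z)+o(|z|^{1/n}).$$
So \eqref{ell} and (P2) show that $\ell$ has minimal type. Thus $u_z$ is the first component of a tame solution, with initial value $\ell(z)Y_0$ and with $f=y$. By \eqref{PQ}, $\int u_zgw$ has minimal type, and Theorem \ref{t:tit} forces the starting point to be at least $\beta$. By (S1), $\ell\equiv0$ and $y=0$ on $[0,\beta]$.

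In both cases $\ell\equiv0$. As $y\mapsto u_0$ maps $\cJ$ onto itself, $\kappa$ vanishes on $\cJ$. Hence $\cJ\subset\cJ_0$. Let $c$ be the largest number with $\cJ\subset\cJ_c$. We have shown that $\supp g\subset[0,c]$ for every nonzero $\varphi\in\cJ^\perp$. Such a functional annihilates $\cJ_c$, so $\cJ=\cJ_c$.
\end{proof}

\subsection{Completeness of root functions}

By Lemma \ref{l:det}, $\Delta\not\equiv0$. So for each $f\in L^1(w)$ the problem \eqref{sys}, \eqref{bc} has a unique solution that is meromorphic in $z$.

\begin{lemma}\label{l:entire}
If this solution is entire, then $f=0$.
\end{lemma}

\begin{proof}
By (S3) we may assume $k\le n/2$. Then $h_k>h_{k+1}^+$ off the coordinate axes. Given a sequence $R\to\infty$, pass to a subsequence such that almost every $z$ is regular and satisfies $|\Delta(R^nz)|=e^{R(H_kT(1)+o(1))}$. Fix such a $z$, and put $a=\|Y(0,R^nz)\|$ and $b=\|Y(1,R^nz)\|$.

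With subscripts $S$ denoting products over $j\in S$, the singular value decomposition gives
$$\Delta(R^nz)=\sum_{|S|=k}\sigma_S\,(\eps_1\bu_S)(\bv_S^*\eps_0).$$
All terms with $S\ne S_0=\{1,\dots,k\}$ are exponentially smaller than the sum. Hence $|\bv_{S_0}^*\eps_0|$ and $|\eps_1\bu_{S_0}|$ both equal $e^{o(R)}$. These numbers are the moduli of the determinants of the orthogonal projections of $E_0$ onto $\operatorname{span}\{\bv_j\}_{j\le k}$ and of $E_1$ onto $\operatorname{span}\{\bu_j\}_{j>k}$. With $c_j=\Psi_jY$ as before, the boundary conditions therefore imply
$$a\le e^{o(R)}\max_{j\le k}|c_j(0)|,\qquad b\le e^{o(R)}\max_{j>k}\sigma_j|c_j(1)|.$$
By \eqref{modes}, $\sigma_j|c_j(1)-c_j(0)|\le e^{R(h_j^+T(1)+o(1))}$. Also $|c_j(0)|\le a$ and $\sigma_j|c_j(1)|\le b$. Thus
$$a\le e^{o(R)}\big(1+be^{-Rh_kT(1)}\big),\qquad b\le(1+a)\,e^{R(h_{k+1}^+T(1)+o(1))}.$$
Since $h_k>h_{k+1}^+$, it follows that
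\begin{equation}\label{ab}
a\le e^{o(R)},\qquad b\le e^{R(h_{k+1}^+T(1)+o(1))}.
\end{equation}

By Cramer's rule, $\log\|\Delta(z)Y(0,z)\|\le C(1+|z|^{1/n})$. So by Lemma \ref{l:det} the subharmonic functions $R^{-1}\log^+\|Y(0,R^nz)\|$ are bounded in $\Ll$ for large $R$, and hence locally uniformly bounded. By \eqref{ab} and dominated convergence they tend to zero in $\Ll$. By (P2), $Y$ is tame.

If $f\ne0$, the starting point satisfies $\alpha<1$. On $[\alpha,1]$ the function $Y$ obeys the same boundary conditions, because $Y(\alpha)=0$ if $\alpha>0$. So the second bound in \eqref{ab} holds with $T(1)-T(\alpha)$ in place of $T(1)$. As $h_{k+1}^+<h_1$, this contradicts Proposition \ref{p:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:com}]
The eigenvalue asymptotics follow from Lemma \ref{l:det} and (P3).

Let $g\in L^{p'}(w)$ annihilate all root functions. For $f\in L^p(w)$ let $Y$ solve \eqref{sys}, \eqref{bc}. The coefficients of the principal part of $y$ at a pole are root functions, so $\int ygw$ is entire.

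Let $Z$ solve \eqref{adj} with $Z(0)E_0=0$ and $Z(1)E_1=0$. By (S2) this is again a problem of the type \eqref{bc}. From $(ZY)'=w(Z_nf-gy)$ we get $\int Z_nfw=\int ygw$. Since $f$ is arbitrary, $Z_n$ has no poles.

At a pole of $Z$, the leading Laurent coefficient would then be a nonzero solution of the homogeneous adjoint system with last component zero. This is excluded by (S1). So $Z$ is entire, and Lemma \ref{l:entire} gives $g=0$.
\end{proof}

\end{document}
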